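# From the Peierls–Nabarro model to continuum plasticity: curved dislocations, line tension, and the two-dimensional Groma–Balogh equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the many-dislocation limit of the evolutionary Peierls–Nabarro model in every dimension, for anisotropic kernels, general data and all times. Suppose that there are about $1/\varepsilon$ dislocations and that the ratio of core width to spacing is $\delta$. The limit is governed by $\lambda=\lim\varepsilon|\log\delta|$. It is Orowan's law if $\lambda=0$, a strain-gradient flow rule if $0<\lambda<\infty$, and anisotropic mean curvature flow if $\lambda=\infty$. We extend the result to interacting parallel slip planes, where there is no comparison principle. Letting the number of planes grow, we derive the two-dimensional Groma–Balogh equations globally in time.

## 1. Introduction

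### The model

The Peierls–Nabarro model for the slip $u$ across a plane $\mathbb R^n$ is
$$\delta\,\partial_tu=\mathcal Iu-\frac1\delta W'\Big(\frac u\varepsilon\Big)+\sigma(t,x),\qquad u(0,\cdot)=u_0. \tag{1.1}$$
The physical dimension is $n=2$. The case $n=1$ describes straight parallel dislocations. We make three assumptions.

* The potential $W\in C^{2,\beta}(\mathbb R)$, $0<\beta<1$, is 1-periodic, vanishes on $\mathbb Z$ and is positive elsewhere, and $\alpha:=W''(0)>0$.
* The applied stress $\sigma$ is bounded and continuous, and is Lipschitz in $x$ uniformly in $t$.
* The elastic operator is $\mathcal Iu(x)=\mathrm{PV}\int (u(x+z)-u(x))K(z)\,dz$. The kernel $K$ is even, positive, smooth away from $0$, and homogeneous of degree $-n-1$.

For example, isotropic elasticity with Poisson ratio $\nu\in(-1,\frac12)$ gives
$$K(z)=\frac{(1+\nu)z_1^2+(1-2\nu)z_2^2}{2\pi(1-\nu)|z|^5}.$$

The symbol of $-\mathcal I$ is the norm $m(p)=\frac\pi2\int_{S^{n-1}}|p\cdot\theta|K(\theta)\,d\theta$. For $p\ne0$ and a symmetric matrix $A$, put
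$$\kappa(p,A)=\frac1{2\pi}\operatorname{tr}\big(D^2m(p)A\big)=\frac1{2|p|}\int_{S^{n-1}\cap p^\perp}(A\theta\cdot\theta)\,K(\theta)\,d\mathcal H^{n-2}(\theta).$$
Thus $\kappa[U]:=\kappa(\nabla U,D^2U)=\frac1{2\pi}\operatorname{div}Dm(\nabla U)$ is an anisotropic curvature of the level sets of $U$. For $n=1$ it vanishes.

Let $\mathcal I_1=-(-\Delta)^{1/2}$ on $\mathbb R$. Let $\phi$ be the increasing solution of $\mathcal I_1\phi=W'(\phi)$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$ and $\phi(+\infty)=1$. Put $c_0=(\int\phi'^2)^{-1}$.

### Previous results

For $n=1$, Patrizi and Sangsawang [13, 14] proved that solutions of (1.1) converge, as $\varepsilon,\delta\to0$, to the solution of $U_t=c_0|U_x|\mathcal I_1U$. Their data are $C^{1,1}$ with limits at infinity, and for general non-monotone data they impose a relation between $\varepsilon$ and $\delta$. Formal differentiation of the limit equation gives a one-dimensional Groma–Balogh system.

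For $n\ge2$ the two limits have been studied separately.

* Monneau and Patrizi [12] let $\varepsilon\to0$ with $\delta$ fixed. Their limit equation is defined implicitly by a cell problem.
* Patrizi and Vaughan [15, 16], completing work of Imbert and Souganidis, treated a fixed number of nested loops for the half-Laplacian. The loops move independently by mean curvature.
* Hasani and Patrizi [10] treat finitely many smooth nested fronts for operators of order less than one.

The joint limit for $n\ge2$ is raised as a future problem in [15]. On the static side, Conti, Garroni and Müller [5] derived a strain-gradient energy from a vectorial Peierls–Nabarro model by $\Gamma$-convergence. A continuum evolution with both long-range stress and line tension was proposed on formal grounds by Zhu and Xiang [18].

For the two-dimensional Groma–Balogh equations [9], global weak solutions were constructed by Cannone, El Hajj, Monneau and Ribaud [4]. Garroni, van Meurs, Peletier and Scardia [7] derived these equations from point particles whose interaction is regularized at a slowly vanishing scale. They also showed that convergence can fail if this scale vanishes quickly.

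### New results

**Theorem 1.** Let $n\ge1$, let $u_0$ be bounded and uniformly continuous, and let $u^{\varepsilon,\delta}$ solve (1.1). Let $\varepsilon,\delta\to0$, and put $\Lambda=\varepsilon|\log\delta|$.

**(a)** If $\Lambda\to\lambda\in[0,\infty)$, then $u^{\varepsilon,\delta}$ converges locally uniformly on $[0,\infty)\times\mathbb R^n$ to the unique bounded viscosity solution of
$$\partial_tU=c_0\,m(\nabla U)\big(\mathcal IU+\lambda\,\kappa[U]+\sigma\big),\qquad U(0,\cdot)=u_0. \tag{1.2}$$
If $n=1$, the curvature term is absent and no assumption on $\Lambda$ is needed.

**(b)** If $n\ge2$ and $\Lambda\to\infty$, then $u^{\varepsilon,\delta}(t/\Lambda,x)$ converges locally uniformly to the unique bounded viscosity solution of $\partial_tU=c_0\,m(\nabla U)\kappa[U]$ with $U(0,\cdot)=u_0$.

Up to subsequences, this covers every way in which $\varepsilon$ and $\delta$ can tend to zero. The data need not be well prepared, and dislocations may collide, reconnect and annihilate.

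Formally, (1.2) is the gradient flow, with Orowan's mobility $c_0m(\nabla U)$, of
$$\frac12\langle-\mathcal IU,U\rangle+\frac\lambda{2\pi}\int m(\nabla U)-\int\sigma U .$$
So the case $0<\lambda<\infty$ is a dynamic counterpart, for scalar slip, of [5].

Slip on one plane exerts a stress on each parallel plane, through a smooth kernel that changes sign. This leads to the finite system
$$\delta\,\partial_tu_j=\mathcal Iu_j-\frac1\delta W'\Big(\frac{u_j}\varepsilon\Big)+\sigma_j[u],\qquad \sigma_j[u]:=\sigma+\sum_{l\ne j}J_{jl}*u_l . \tag{1.3}$$

**Theorem 2.** Let $J_{jl}\in W^{1,1}(\mathbb R^n)$ have arbitrary signs, and let the initial data $u_j^0$ be bounded and Lipschitz. In the regime of Theorem 1(a), the solution of (1.3) converges locally uniformly to the unique bounded viscosity solution of
$$\partial_tU_j=c_0\,m(\nabla U_j)\big(\mathcal IU_j+\lambda\kappa[U_j]+\sigma_j[U]\big),\qquad U_j(0,\cdot)=u_j^0 .$$

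The two-dimensional Groma–Balogh equations are
$$\partial_t\rho^\pm\pm c_0\,\partial_x(\rho^\pm S)=0,\qquad S=\mathsf s*(\rho^+-\rho^-),\qquad \mathsf s(x,y)=\frac{x(x^2-y^2)}{\pi(x^2+y^2)^2}. \tag{1.4}$$
Here $\mathsf s$ is the shear stress of an edge dislocation.

Let $\rho_0^\pm\ge0$ be bounded and supported in $[0,1]^2$. Consider (1.3) with $n=1$, $\mathcal I=\mathcal I_1$ and $\sigma=0$, on $2N$ planes at heights $y_j=j/(2N)$. Use the elastic kernels $J_{jl}=-\partial_x\mathsf s(\cdot,y_j-y_l)$ and the data
$$u^0_{2i}(x)=\int_{-\infty}^x\int_{(i-1)/N}^{i/N}\rho_0^+\,dy\,dx',\qquad u^0_{2i-1}(x)=-\int_{-\infty}^x\int_{(i-1)/N}^{i/N}\rho_0^-\,dy\,dx' .$$

**Theorem 3.** There are numbers $\theta_N>0$ with the following property. If $\varepsilon_N,\delta_N\le\theta_N$, then every sequence $N\to\infty$ has a subsequence along which
$$\sum_{j\text{ even}}\partial_xu_j(t)\otimes\boldsymbol\delta_{y_j}\to\rho^+(t),\qquad-\sum_{j\text{ odd}}\partial_xu_j(t)\otimes\boldsymbol\delta_{y_j}\to\rho^-(t)$$
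in $\mathcal D'(\mathbb R^2)$ for all $t\ge0$. The limit is a nonnegative distributional solution of (1.4) with data $\rho_0^\pm$. For every $T$ it satisfies $\rho^\pm\in L^\infty(0,T;L\log L)$ and $\nabla S\in L^2((0,T)\times\mathbb R^2)$.

We prove no rates of convergence, so $\theta_N$ is not explicit. We do not claim uniqueness for (1.4).

### The method

We use the half-relaxed limits of Barles and Perthame and Evans's perturbed test functions. The test functions are sums of layers with a corrector, as in [8, 13].

The new difficulty is the self-force of a curved dislocation. It is about $\Lambda\kappa$ in the core and decays only logarithmically outside it. We compute it pointwise with a bounded error per layer, so that $1/\varepsilon$ layers can be added. We then dominate it by a single corrector that does not depend on $\varepsilon$ or $\delta$.

## 2. Preliminaries

### A common scaling

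Consider a sequence $u_k$ of solutions of
$$\tau\delta\,\partial_tu=\mathcal Iu-\frac1\delta W'\Big(\frac u\varepsilon\Big)+\tau\sigma_k. \tag{2.1}$$
The functions $\sigma_k$ are continuous and uniformly bounded. The parameters $\varepsilon$, $\delta$ and $\tau\ge1$ depend on $k$. We put $h=\varepsilon\delta$ and $\gamma=\tau\delta$, and assume
$$\varepsilon\to0,\qquad\gamma\to0,\qquad1/\tau\to a,\qquad\varepsilon|\log\delta|/\tau\to b<\infty. \tag{2.2}$$
If $n=1$ we drop the last condition and set $b=0$.

Theorem 1(a) corresponds to $\tau=1$. Theorem 1(b) corresponds to $\tau=\Lambda$ and $\sigma_k(t,x)=\sigma(t/\Lambda,x)/\Lambda$. For $V=u/\varepsilon$, equation (2.1) reads
$$\mathcal P[V]:=h\,\partial_tV-\frac\varepsilon\tau\,\mathcal IV+\frac1\gamma W'(V)=\sigma_k .$$

Equations (2.1) and (1.3) have globally Lipschitz nonlinearities. They therefore have unique global mild solutions, and these are viscosity solutions. We use the standard comparison principle for (2.1) and the standard equivalent definitions of its viscosity solutions [2, 11].

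For $J\in\mathbb Z$, $C$ large and $k$ large, the constant $\varepsilon(J+C\gamma)$ is a supersolution and $\varepsilon(J-C\gamma)$ is a subsolution. Hence, for large $k$,
$$\|u_k\|_\infty\le\|u_k(0,\cdot)\|_\infty+2\varepsilon. \tag{2.3}$$

### The limit equation

The limit of (2.1) will be
$$\partial_tU=c_0\,m(\nabla U)\big(a\,\mathcal IU+b\,\kappa[U]+\sigma\big). \tag{2.4}$$
Test functions are smooth functions that are bounded together with all their derivatives.

A bounded upper semicontinuous function $u$ is a *subsolution with forcing $\sigma$* if there is a constant $C$ with the following property. Whenever $\eta$ is a test function and $u-\eta$ has a global maximum at a point with $t>0$, then at that point:

* if $\nabla\eta\ne0$, then $\eta$ satisfies (2.4) with $\le$;
* if $\nabla\eta=0$, then $\partial_t\eta\le C|(D^2\eta)^+|$, where $A^+$ is the positive part of $A$.

We call $u$ a *supersolution* if $-u$ is a subsolution with forcing $-\sigma$. A *solution* is both.

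This treatment of critical points is in the spirit of [1]. Every viscosity solution in the usual sense satisfies the definition. Since we prove uniqueness in our class, any solution in the usual sense coincides with ours.

The change $u\mapsto-u$ in (2.1) replaces $W$ by $W(-\cdot)$ and preserves $c_0$. It therefore suffices to prove upper bounds.

### The layer and its correctors

By [3, 8] (see also [14, Lemma 2.1]), $\phi\in C^{2,\beta}(\mathbb R)$ and $0<\phi'\le C(1+\xi^2)^{-1}$. Moreover, if $H$ is the Heaviside function, then for $|\xi|\ge1$
$$\phi(\xi)-H(\xi)=-\frac1{\alpha\pi\xi}+O(|\xi|^{-1-\beta}),\qquad W'(\phi(\xi))=-\frac1{\pi\xi}+O(|\xi|^{-1-\beta}). \tag{2.5}$$
Let $\mathcal L=-\mathcal I_1+W''(\phi)$.

**Lemma 4.** Let $f\in C(\mathbb R)$ have equal finite limits at $\pm\infty$, and suppose $\int f\phi'=0$. For each $\theta>0$ there is $\psi\in\mathbb R+C_c^\infty(\mathbb R)$ with $\|\mathcal L\psi-f\|_\infty<\theta$.

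*Proof.* The function $\mathcal L1=W''(\phi)$ tends to $\alpha$ at $\pm\infty$ and is orthogonal to $\phi'$. We may therefore assume $f(\pm\infty)=0$. Since $\phi'\in L^1$, we may further assume, by uniform approximation, that $f$ has compact support.

The operator $\mathcal L:H^1\to L^2$ is symmetric and is a compact perturbation of the isomorphism $-\mathcal I_1+\alpha$. Since $\mathcal L\phi'=0$, for $\psi\in C_c^\infty$ we have
$$\langle\mathcal L\psi,\psi\rangle=\frac1{2\pi}\iint\Big(\frac\psi{\phi'}(x)-\frac\psi{\phi'}(y)\Big)^2\frac{\phi'(x)\phi'(y)}{(x-y)^2}\,dx\,dy .$$
By Fatou's lemma, the inequality $\ge$ holds on $H^1$. So the kernel of $\mathcal L$ is $\mathbb R\phi'$, and $\mathcal L\psi=f$ has a solution $\psi\in H^1$.

Both $\psi$ and $\mathcal I_1\psi=W''(\phi)\psi-f$ are continuous and vanish at infinity. Hence mollifying $\psi$ changes $\mathcal L\psi$ little in $L^\infty$. Finally, $C_c^\infty$ is dense in $H^2$, and $\mathcal L:H^2\to L^\infty$ is bounded. ∎

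## 3. The stress of a curved layer

Let $q:\mathbb R^n\to\mathbb R$ satisfy $q(0)=0$ and $\|q\|_{C^3}\le C_*$. Put $p=\nabla q(0)$ and $A=D^2q(0)$. For $y\neq0$, define
$$D(y)=\int\big(\mathbf 1_{\{q(z)>y\}}-\mathbf 1_{\{p\cdot z>y\}}\big)K(z)\,dz .$$
The integrand vanishes for $|z|<|y|/C_*$. The integral of its absolute value over $|y|<1$ is at most $C\min(|z|^2,1)K(z)$. Hence
$$|D(y)|\le \frac C{|y|},\qquad\int_{-1}^1|D|\le C. \tag{3.1}$$

The image of $K\,dz$ under $z\mapsto p\cdot z$ is $m(p)\,dy/(\pi y^2)$ on $\mathbb R\setminus\{0\}$. Suppose that $f'\in L^1\cap L^\infty$ and that $f$ is $C^2$ near $0$. Then Fubini's theorem gives
$$\mathcal I[f\circ q](0)=m(p)\,\mathcal I_1f(0)+\int f'(y)D(y)\,dy. \tag{3.2}$$

**Lemma 5.** If $|p|\ge1/C_*$, then $D(y)=\kappa(p,A)\log_+(1/|y|)+O(1)$. The constant depends only on $C_*$ and $K$.

*Proof.* Take coordinates $z=(z',z_n)$ with $p=|p|e_n$. Fix $r_0$ so small that $\partial_nq\ge|p|/2$ and $|q-p\cdot z|\le|p|r_0/4$ on the cylinder $\{|z'|\le r_0,\ |z_n|\le r_0\}$. Put $\ell=y/|p|$. By (3.1), we may assume $|\ell|\le r_0/2$.

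In the cylinder, $\{q>y\}=\{z_n>\Gamma(z')\}$ for some function $\Gamma$. Thus
$$D(y)=\int_{|z'|<r_0}\int_{\Gamma(z')}^{\ell}K(z',z_n)\,dz_n\,dz'+O(1).$$
Let $R=|(z',\ell)|$. The mean value theorem gives $|\Gamma-\ell|\le CR^2$, which is at most $R/2$ if $r_0$ is small. Expanding the identity $q(z',\Gamma)=y$, we get
$$\ell-\Gamma=\frac{Az'\cdot z'}{2|p|}+O(|\ell|R+R^3).$$
For $z_n$ between $\Gamma$ and $\ell$, we have $K(z',z_n)=K(z',\ell)+O(R^{-n})$. The inner integral is therefore
$$\frac{Az'\cdot z'}{2|p|}K(z',\ell)+O\big(|\ell|R^{-n}+R^{2-n}\big).$$

The error has bounded integral over $\{|z'|<r_0\}\subset\mathbb R^{n-1}$. The main term has bounded integral over $|z'|<|\ell|$. For $|z'|>|\ell|$, replacing $K(z',\ell)$ by $K(z',0)$ costs another $O(|\ell|R^{-n})$. In polar coordinates, the remaining integral is $\kappa(p,A)\log(r_0/|\ell|)$.

For $n=1$ there is no variable $z'$, and the same computation gives $D=O(1)$. ∎

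**Lemma 6.** Let $w>0$, and let $\zeta$, $w$ and $1/w$ have $C^3(\mathbb R^n)$ norms at most $C_*$. Let $|s|\le C_*$ and $d=(\zeta-s)/w$. At a given point $x$, assume one of the following:

1. $w=m(\nabla\zeta)$, in which case put $\kappa_*=\kappa[\zeta](x)$;
2. $|\zeta-s|\ge1/C_*$, in which case put $\kappa_*=0$.

Let $f\in C^2(\mathbb R)$ satisfy $(1+\xi^2)|f'|+(1+|\xi|)|\mathcal I_1f|\le C_f$. Then at $x$, for $0<h\le1$,
$$\Big|\mathcal I\big[f(d/h)\big]-\frac1h(\mathcal I_1f)(d/h)-\kappa_*\Big(\int f'\Big)\log_+\frac1{|d|+h}\Big|\le C\,C_f ,$$
where $C$ depends only on $C_*$ and $K$.

*Proof.* We may take $C_f=1$. Formula (3.2), with $q(z)=d(x+z)-d(x)$, gives
$$\mathcal I[f(d/h)]=\frac{m(\nabla d)}h(\mathcal I_1f)(d/h)+\int\frac1hf'\Big(\frac{d+y}h\Big)D(y)\,dy .$$
Fix a small $c\le C_*^{-2}$.

Suppose first that $|d|\ge c$. Then $h^{-1}|f'((d+y)/h)|\le C$ for $|y|\le c/2$. By (3.1), all three terms in the statement are bounded.

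Suppose now that $|d|<c$, so that we are in case 1. At $x$,
$$\nabla d=\frac{\nabla\zeta}w+O(|d|),\qquad D^2d=\frac{D^2\zeta}w+\nabla\zeta\otimes\nabla\frac1w+\nabla\frac1w\otimes\nabla\zeta+O(|d|).$$
Hence $m(\nabla d)=1+O(|d|)$ and $\kappa[d]=\kappa_*+O(|d|)$. Replacing $m(\nabla d)$ by $1$ costs $O(1)$. By Lemma 5, the integral equals
$$\kappa[d]\int f'(\xi)\log_+\frac1{h|\xi-\xi_0|}\,d\xi+O(1),\qquad\xi_0=d/h .$$
It remains to show that
$$\int\Big|\log\frac{|\xi-\xi_0|}{1+|\xi_0|}\Big|\frac{d\xi}{1+\xi^2}\le C\quad\text{uniformly in }\xi_0 .$$
Where $|\xi-\xi_0|\ge(1+|\xi_0|)/2$, the absolute value of the logarithm is at most $\log(2+|\xi|)$. On the remaining interval it has integral $O(1+|\xi_0|)$, and the weight is $O((1+|\xi_0|)^{-2})$. ∎

## 4. Stacks of layers

Let $\zeta(t,x)$ and $w(t,x)$ be smooth. Let $s_1<\dots<s_N$ be *levels* in $[-C_*,C_*]$ with $s_{i+1}-s_i\ge\varepsilon/C_*$. Let $\psi=\psi_\infty+\psi_c\in\mathbb R+C_c^\infty$. The associated *stack* is
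$$V=\sum_{i=1}^N(\phi+\gamma\psi_c)(\xi_i)+\gamma\psi_\infty,\qquad\xi_i=\frac{d_i}h,\qquad d_i=\frac{\zeta-s_i}w .$$
At a given point, let $s_j$ be a level nearest to $\zeta$, and put
$$\xi=\xi_j,\qquad\Sigma=\sum_{i\ne j}\frac\varepsilon{s_i-\zeta}.$$
We also write $\omega(r)=r(1+\log_+(1/r))$.

**Lemma 7.** Suppose that the hypotheses of Lemma 6 hold at $(t,x)$, in the same case for all levels, and that $|\Sigma|\le C_*$. Then, for $\varepsilon,\gamma\le1$,
$$\mathcal P[V]=\frac{\partial_t\zeta}w\phi'(\xi)+\mathcal L\psi(\xi)-\kappa_*\frac\varepsilon\tau\log_+\frac1{h(1+|\xi|)}+\frac{w\Sigma}{\pi\tau}\Big(\frac{W''(\phi(\xi))}\alpha-1\Big)+\mathcal R,$$
with
$$|\mathcal R|\le C\omega(N\varepsilon)+C'\gamma^\beta .$$
The constant $C$ depends only on $C_*$, $K$ and $W$. The constant $C'$ may also depend on $\psi$ and on bounds for $\partial_t\zeta$ and $\partial_tw$.

*Proof.* Write $O'$ for errors whose constants are of the type $C'$. For $i\ne j$ we have $|d_i|\ge c\varepsilon|i-j|$, and so $|\xi_i|\ge c|i-j|/\delta$.

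*The time derivative.* Since $\partial_td_i=(\partial_t\zeta-d_i\partial_tw)/w$, the decay of $\phi'$ gives
$$h\,\partial_tV=\frac{\partial_t\zeta}w\phi'(\xi)+O'(\gamma).$$

*The nonlocal term.* Apply Lemma 6 to $\phi$ and to $\psi_c$ at each level. We have
$$\varepsilon\sum_{i\ne j}\log_+\frac1{|d_i|}\le C\omega(N\varepsilon),\qquad\sum_{i\ne j}|\mathcal I_1\psi_c(\xi_i)|=O'(\delta^2).$$
Since $\varepsilon/\tau=h/\gamma$, it follows that
$$\frac\varepsilon\tau\mathcal IV=\frac1\gamma\sum_iW'(\phi(\xi_i))+\mathcal I_1\psi(\xi)+\kappa_*\frac\varepsilon\tau\log_+\frac1{h(1+|\xi|)}+O(\omega(N\varepsilon))+O'(\gamma).$$

*The potential.* Let $\Theta=w\Sigma/\pi$, so that $-\sum_{i\ne j}(\pi\xi_i)^{-1}=\delta\Theta$. By (2.5),
$$\sum_{i\ne j}W'(\phi(\xi_i))=\delta\Theta+O(\delta^{1+\beta})$$
and
$$V\equiv\phi(\xi)+\gamma\psi(\xi)+\frac{\delta\Theta}\alpha+O'(\delta^{1+\beta})\pmod 1 .$$
Since $\delta\le\gamma$, Taylor's formula gives
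$$\frac1\gamma\Big(W'(V)-\sum_iW'(\phi(\xi_i))\Big)=W''(\phi(\xi))\psi(\xi)+\frac\Theta\tau\Big(\frac{W''(\phi(\xi))}\alpha-1\Big)+O'(\gamma^\beta).$$
Combining the three expansions proves the lemma. ∎

## 5. Passing to the limit

In this section $u_k$ solves (2.1), the conditions (2.2) hold, and $|u_k|,|\sigma_k|\le M$. Let $\bar u=\limsup^*u_k$ and $\underline u=\liminf_*u_k$ be the half-relaxed limits, and let $\bar\sigma=\limsup^*\sigma_k$.

The next lemma says that dislocations do not nucleate, and that they need a definite time to cross a ball. It handles both collisions and the initial condition.

**Lemma 8.** There is $T_0>0$, depending only on $K$, $W$, $b$ and $M$, with the following property. Let $t_1\ge0$ and $0<r\le1$, and suppose that
$$\limsup_k\max_{|x-x_1|\le r}u_k(t_1,x)\le c .$$
Then
$$\limsup_k\ \max\{u_k(t,x):0\le t-t_1\le T_0r^2,\ |x-x_1|\le r/8\}\le c .$$

*Proof.* The function $u_k(t_1+r^2t,x_1+rx)$ solves (2.1) with $\delta$ replaced by $\delta/r$ and the forcing multiplied by $r$. The limits in (2.2) are unchanged. So we may take $r=1$, $t_1=0$ and $x_1=0$.

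*The levels.* We use Stieltjes' electrostatic configuration, familiar from the Eshelby–Frank–Nabarro pile-up. Let $N=\lceil(2M+1)/\varepsilon\rceil$, and let $z_1<\dots<z_N$ be the zeros of the Hermite polynomial $H_N$. Hermite's equation and Sturm's comparison theorem give [17, Chapter VI]
$$|z_j|<\sqrt{2N+1},\qquad z_{j+1}-z_j\ge\frac\pi{\sqrt{2N+1}},\qquad\sum_{i\ne j}\frac1{z_j-z_i}=z_j .$$
Put $s_i=\frac58+z_i/(8\sqrt{2N+1})\in(\frac12,\frac34)$. These levels are $\varepsilon/C$-separated, and $|\Sigma|\le C$ whenever $\zeta$ equals a level.

The bound on $\Sigma$ extends to all values of $\zeta$. On $[s_l,s_{l+1}]$, the sum $\sum_{i\ne l,l+1}\varepsilon/(s_i-\zeta)$ is monotone in $\zeta$ and differs from $\Sigma$ by $O(1)$. Outside $[s_1,s_N]$, the quantity $|\Sigma|$ is at most its value at the nearest endpoint.

*The barrier.* Let $\zeta_0$ be a radially nondecreasing test function equal to $|x|$ for $\frac18\le|x|\le2$. Let $w(x)$ be a test function with positive infimum that equals $m(x/|x|)$ on this annulus. For $v>0$, put
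$$\zeta=\zeta_0+vt,\qquad0\le t\le T_0:=\frac1{4v}.$$
Let $V$ be the stack with a constant corrector $\psi>0$. Case 1 of Lemma 6 holds on the annulus, and case 2 holds elsewhere. By Lemma 7, for large $k$,
$$\mathcal P[V]\ge\frac v{\sup w}\phi'(\xi)+\psi\,W''(\phi(\xi))-C_1 ,$$
where $C_1$ does not depend on $v$ or $\psi$.

Choose $\psi=2(C_1+M)/\alpha$. Then $\psi W''(\phi)\ge C_1+M$ outside a compact interval. Since $\phi'>0$, we can next choose $v$ so large that $\mathcal P[V]\ge M$ everywhere.

*Comparison.* Take integers $J_k$ with $\varepsilon J_k\to c$ and $\varepsilon J_k\ge u_k(0,x)$ for $|x|\le1$. We have $V\ge0$ and $c\ge-M$. Also $\varepsilon V\to2M+1$ uniformly for $|x|\ge1$. Thus, for large $k$, the inequality $u_k\le\varepsilon(J_k+V)$ holds at $t=0$. By comparison, it holds up to time $T_0$.

For $|x|\le\frac18$ we have $\zeta\le\frac38$, so $\varepsilon V\to0$ uniformly there. ∎

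**Proposition 9.** The function $\bar u$ is a subsolution of (2.4) with forcing $\bar\sigma$. If $u_k(0,\cdot)=u_0$ is continuous, then $\bar u(0,\cdot)\le u_0$.

*Proof.* The second assertion follows from Lemma 8 with $t_1=0$ and $r\to0$.

Let $\bar u-\eta$ have a global maximum at $P_0=(t_0,x_0)$, with $t_0>0$. If $\nabla\eta(P_0)=0$, Lemma 8 gives, for small $r$,
$$\eta(P_0)\le\max_{|x-x_0|\le r}\eta(t_0-T_0r^2/2,x).$$
Letting $r\to0$ yields $T_0\,\partial_t\eta\le|(D^2\eta)^+|$ at $P_0$, as required.

Now let $\nabla\eta(P_0)\ne0$. After a small perturbation of $\eta$, we may assume that the maximum is strict. Adding multiples of $\varepsilon$ to $u_k$ and a constant to $\eta$, we may also assume $\bar u(P_0)=\eta(P_0)=0$. With all quantities evaluated at $P_0$, put
$$v=\frac{\partial_t\eta}{m(\nabla\eta)},\qquad\kappa_0=\kappa[\eta],\qquad F=a\,\mathcal I\eta+b\kappa_0+\bar\sigma .$$
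Suppose, for a contradiction, that $v/c_0>F+3\theta$ for some $\theta>0$.

*Step 1: the corrector.* Since $\phi'\,d\xi$ is a probability measure, there is a continuous function $g\ge0$ that equals $b|\kappa_0|$ near $\pm\infty$ and satisfies $\int g\phi'=v/c_0-F-3\theta$. Then $F+3\theta+g-v\phi'$ is orthogonal to $\phi'$. Lemma 4 provides $\psi\in\mathbb R+C_c^\infty$ with
$$v\phi'+\mathcal L\psi\ge F+2\theta+g\quad\text{on }[-\infty,\infty]. \tag{5.1}$$

*Step 2: touching by a thin stack.* Fix a test function $w$ with positive infimum that equals $m(\nabla\eta)$ near $P_0$. Let $\rho\in(0,1)$, to be chosen below, and let $N=\lfloor\rho/\varepsilon\rfloor$.

For $|s|\le\rho/4$, let $V_s$ be the stack with $\zeta=\eta+s$, corrector $\psi$, and the $2N+1$ levels $i\varepsilon$, $|i|\le N$. Put $\Phi_s=\varepsilon(V_s-N)$. Let $T_\rho$ denote truncation at $\pm\rho$. By (2.5),
$$\Phi_s=T_\rho(\eta+s)+O(\varepsilon+\varepsilon\delta\log N)=T_\rho(\eta+s)+o(1)$$
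uniformly.

Let $Q\subset\{t>0\}$ be a closed ball about $P_0$, of radius $2r$, on which $|\eta|\le\rho/2$ and $w=m(\nabla\eta)$. Pass to a subsequence that realizes $\bar u(P_0)$. Then $\max_Q(u_k-\Phi_s)\to-s$ uniformly in $s$. By continuity in $s$, there are $s_k\to0$ for which this maximum is exactly $0$. It is attained at points $P_k=(t_k,x_k)$, and $P_k\to P_0$ by strictness.

Write $V=V_{s_k}$ and $\Phi=\Phi_{s_k}$. At $P_k$ we have $W'(u_k/\varepsilon)=W'(V)$. The viscosity inequality for $u_k$ is therefore
$$\mathcal P[V](P_k)\le\sigma_k(P_k)+\frac1\tau\int_{|z|>r}(u_k-\Phi)(t_k,x_k+z)K(z)\,dz .$$
By Fatou's lemma, the upper limit of the integral is at most
$$\int(\eta-T_\rho\eta)(t_0,x_0+z)K(z)\,dz=\mathcal I\eta(P_0)-\mathcal I[T_\rho\eta](P_0).$$
By (3.2) and Lemma 5, $\mathcal I[T_\rho\eta](P_0)=\int_{-\rho}^\rho D=O(\omega(\rho))$. Hence
$$\limsup_k\mathcal P[V](P_k)\le F-b\kappa_0+C\omega(\rho). \tag{5.2}$$

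*Step 3: the residual.* Write $\zeta(P_k)=\varepsilon(j+\vartheta)$, with $j\in\mathbb Z$ and $|\vartheta|\le\frac12$. Since $\zeta(P_k)\to0$, we have $j=o(N)$. Pairing opposite terms gives
$$\Sigma=\sum_{l\ne0,\ |l+j|\le N}\frac1{l-\vartheta}=O(|\vartheta|)+o(1).$$
So Lemma 7 applies, with $C_*$ independent of $\rho$.

Pass to a subsequence along which $\xi\to\xi_*\in[-\infty,\infty]$. If $\xi_*$ is finite, then $\vartheta=w\delta\xi\to0$. Otherwise $W''(\phi(\xi))\to\alpha$. In both cases, the term of Lemma 7 that contains $\Sigma$ tends to zero.

For $n\ge2$ we have $(\varepsilon/\tau)\log(1/h)\to b$. Along a further subsequence, the curvature term therefore tends to $-b'\kappa_0$ for some $b'\in[0,b]$, and $b'=b$ if $\xi_*$ is finite. For $n=1$ this term is zero, and we put $b'=0$.

Combining Lemma 7 with (5.1) and (5.2), we find
$$2\theta+g(\xi_*)\le(b'-b)\kappa_0+C\omega(\rho),$$
with $C$ independent of $\rho$. Whether $\xi_*$ is finite or not, $(b'-b)\kappa_0\le g(\xi_*)$. Choosing $\rho$ with $C\omega(\rho)<\theta$ gives the contradiction. ∎

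## 6. Comparison, and proofs of Theorems 1 and 2

Let $c_1=c_0\max_{|p|=1}m(p)$.

**Lemma 10.** Let $\sigma$ be bounded, continuous and $L$-Lipschitz in $x$, and let $g(t)\ge0$ be smooth. On $[0,T)$, let $u$ be a subsolution of (2.4) with forcing $\sigma+g$, and let $v$ be a supersolution with forcing $\sigma$. Put
$$\varrho(t,z)=e^{c_1Lt}\Big(|z|+c_1\int_0^tg\Big).$$
If $u(0,x)\le v(0,y)$ whenever $\varrho(0,x-y)\le r$, then $u(t,x)\le v(t,y)$ whenever $\varrho(t,x-y)<r$.

If $n=1$, the same holds with $z_+$ in place of $|z|$.

*Proof.* Suppose that the conclusion fails at $(\bar t,\bar x,\bar y)$. Choose $r'\in(\varrho(\bar t,\bar x-\bar y),r)$, and then $T'\in(\bar t,T)$ with $\varrho(T',0)<r'$.

Fix $M>\sup u-\inf v$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,r']$ and to $M$ on $[r,\infty)$. The function $\Psi=\chi\circ\varrho$ is smooth for $t\le T'$, with bounded derivatives. By direct computation, and because $|\chi''|\le C\sqrt{\chi'}$,
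$$\partial_t\Psi\ge c_1|\nabla\Psi|(L|z|+g),\qquad|D^2\Psi|\le C|\nabla\Psi|^{1/2}. \tag{6.1}$$

Let $P\ge0$ be smooth, equal to $0$ on $B_1$ and to $M$ outside $B_2$. Put
$$\varphi(t,x,y)=\Psi(t,x-y)+\frac\theta{T'-t}+P(x/R)+P(y/R).$$
For a fixed small $\theta>0$ and all large $R$, the function $u(t,x)-v(t,y)-\varphi$ has a positive maximum. The maximum points form a compact subset of $\{0<t<T'\}$.

*Regularization.* Replace $u$ and $v$ by their sup- and inf-convolutions $u^\nu$ and $v_\nu$ in $(t,x)$. These satisfy the same inequalities, with the forcing evaluated at points within distance $O(\sqrt\nu)$.

By Jensen's lemma and Alexandrov's theorem [6, Appendix], we can perturb $\varphi$ by a compactly supported function with arbitrarily small $C^2$ norm, so that a global maximum is attained at a point where both $u^\nu$ and $v_\nu$ are twice differentiable.

At such a point the viscosity inequalities hold pointwise. Indeed, each function can be touched there by test functions with the same first derivatives, whose Hessians and values of $\mathcal I$ are arbitrarily close to its own.

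Let $R\to\infty$, with $\nu$ and the perturbation small depending on $R$. At the maximum, write
$$p=\nabla u^\nu,\qquad q=\nabla v_\nu,\qquad X=D^2u^\nu,\qquad Y=D^2v_\nu .$$
Then $p$ and $q$ both equal $\nabla\Psi+o(1)$, and
$$\partial_tu^\nu-\partial_tv_\nu\ge\partial_t\Psi+\theta/T'^2-o(1). \tag{6.2}$$
Moreover, for all $e,e'\in\mathbb R^n$,
$$Xe\cdot e-Ye'\cdot e'\le|D^2\Psi|\,|e-e'|^2+o(1)(|e|^2+|e'|^2). \tag{6.3}$$
We now subtract the two viscosity inequalities and estimate each term.

*The nonlocal terms.* Translate $x$ alone, $y$ alone, and both together. Maximality gives, respectively,
$$\mathcal Iu^\nu\le C,\qquad\mathcal Iv_\nu\ge-C,\qquad\mathcal Iu^\nu\le\mathcal Iv_\nu+o(1).$$
The number $I=\min(\mathcal Iv_\nu,C)$ is bounded, and so
$$m(p)\mathcal Iu^\nu-m(q)\mathcal Iv_\nu\le(m(p)-m(q))I+o(1)=o(1).$$

*The forcing terms.* Their difference is at most $c_1|\nabla\Psi|(L|x-y|+g)+o(1)$. By (6.1), this is at most $\partial_t\Psi+o(1)$.

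*The curvature terms.* The matrix $\mathsf A(p)=\frac{c_0b}{2\pi}m(p)D^2m(p)$ is nonnegative, bounded and continuous for $p\ne0$. Along a subsequence, $\nabla\Psi\to p_0$.

If $p_0\ne0$, apply (6.3) to the columns of $\mathsf A(p)^{1/2}$ and $\mathsf A(q)^{1/2}$. This gives $\operatorname{tr}(\mathsf A(p)X)-\operatorname{tr}(\mathsf A(q)Y)\le o(1)$.

If $p_0=0$, then (6.1) and (6.3) give $X\le o(1)$ and $Y\ge-o(1)$. So the second-order terms again contribute at most $o(1)$. This includes the cases $p=0$ and $q=0$.

Altogether, $\partial_tu^\nu-\partial_tv_\nu\le\partial_t\Psi+o(1)$. This contradicts (6.2). ∎

**Proof of Theorem 1.** By (2.3) and Proposition 9, $\bar u$ is a subsolution and $\underline u$ is a supersolution of the stated limit equation. Also $\bar u(0,\cdot)\le u_0\le\underline u(0,\cdot)$.

Let $\omega_0$ be a modulus of continuity of $u_0$. Apply Lemma 10, with $g=0$, to $\bar u$ and $\underline u+\omega_0(r)$, and let $r\to0$. This gives $\bar u\le\underline u$. Hence the convergence is locally uniform and the limit is a solution. The same comparison proves uniqueness. ∎

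**Proof of Theorem 2.** Fix $T$ and $M>\max_j\|u_j^0\|_\infty$. Truncate the $u_l$ at $\pm M$ in the coupling terms of (1.3). By (2.3), for small $\varepsilon$ and $\delta$ the truncation is inactive. Hence $|u_j|\le M$.

Let $\mathcal X$ be the set of continuous $U=(U_j)$ on $[0,T)\times\mathbb R^n$ with $|U_j|\le M$. For $U\in\mathcal X$, the functions $\sigma_j[U]$ are bounded and continuous, with a common Lipschitz constant $L$ in $x$. Let $\mathcal T(U)_j$ be the solution of (1.2) with forcing $\sigma_j[U]$ and datum $u_j^0$. By Theorem 1 and (2.3), $\mathcal T$ maps $\mathcal X$ to itself.

Let $L_0$ be a Lipschitz constant of the data. Suppose that $u$ and $v$ are a subsolution and a supersolution as in Lemma 10, with $u(0,\cdot)\le u_j^0\le v(0,\cdot)$. Applying that lemma to $u$ and $v+L_0r$ gives
$$u(t,x)-v(t,y)\le L_0\,\varrho(t,x-y). \tag{6.4}$$

Put $C_J=\sum_{j\neq l}\|J_{jl}\|_{L^1}$ and $\mu=1+2c_1C_JL_0e^{c_1LT}$. Equip $\mathcal X$ with the norm $\|U\|=\max_j\sup e^{-\mu t}|U_j|$. Use (6.4) with $x=y$ and $g=C_J\|U-U'\|e^{\mu t}$. It gives
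$$\|\mathcal T(U)-\mathcal T(U')\|\le\tfrac12\|U-U'\| .$$
So the limit system has a unique bounded solution $U$. By (6.4), $U$ is Lipschitz in $x$.

Finally, let
$$E=\max_j\sup e^{-\mu t}\max(\bar u_j-U_j,\ U_j-\underline u_j).$$
By Fatou's lemma, both half-relaxed limits of $\sigma_j[u]$ lie within $C_JEe^{\mu t}$ of $\sigma_j[U]$. Proposition 9 and (6.4) then give $E\le E/2$. Hence $E=0$. ∎

## 7. Proof of Theorem 3

For fixed $N$, let $(U_j)$ be the limit given by Theorem 2. Choose $\theta_N$ so that $|u_j-U_j|\le N^{-2}$ on $[0,N]\times[-N,N]$ whenever $\varepsilon,\delta\le\theta_N$. It then suffices to prove the theorem with $U_j$ in place of $u_j$.

Put $r_j=(-1)^j\partial_xU_j$, and define
$$\rho_N^\pm=\sum_{(-1)^j=\pm1}r_j\otimes\boldsymbol\delta_{y_j},\qquad\rho_N=\rho_N^++\rho_N^-,\qquad S_N=\mathsf s*(\rho_N^+-\rho_N^-).$$
Let $\mathcal H$ be the Hilbert transform, whose kernel is $\mathsf s(x,0)=1/(\pi x)$. Then
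$$(-1)^jS_N(\cdot,y_j)=\mathcal Hr_j+v_j,$$
where $v_j$ is the contribution of the other planes and is smooth in $x$.

### Step 1: the transport equation

Each $U_j(t,\cdot)$ is Lipschitz, by (6.4). It is monotone, by the one-sided form of Lemma 10. By Lemma 8, applied repeatedly, it keeps its initial constant values outside an interval that grows at most linearly in time. So $r_j\ge0$ has constant mass, and it is bounded and compactly supported, locally uniformly in time.

The sup-convolution $U_j^\nu$ has the same properties and satisfies the subsolution inequality almost everywhere. This includes points where $\partial_xU_j^\nu=0$, since monotonicity forces the second derivative to vanish there too.

Test this inequality with a smooth compactly supported $\varphi\ge0$, and let $\nu\to0$. The quadratic term passes to the limit under weak-$*$ convergence, because
$$\int\varphi\,r\,\mathcal Hr=\frac1{2\pi}\iint\frac{\varphi(x)-\varphi(x')}{x-x'}\,r(x)r(x')\,dx\,dx' .$$
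Inf-convolutions give the opposite inequality. Thus $\partial_tU_j=-c_0r_jS_N(\cdot,y_j)$ in distributions. Differentiating in $x$, we obtain
$$\partial_tr_j+c_0\,\partial_x\big(r_j(\mathcal Hr_j+v_j)\big)=0. \tag{7.1}$$

### Step 2: an entropy inequality

We prove a semi-discrete form of the entropy estimate of [4]. The Fourier transforms of $\mathsf s$ in $x$ and in $(x,y)$ are, respectively,
$$-i\operatorname{sgn}(\xi)\,(1-|\xi y|)\,e^{-|\xi y|}\qquad\text{and}\qquad\frac{-4i\,\xi\eta^2}{(\xi^2+\eta^2)^2}. \tag{7.2}$$

Drop the index $j$. Let $r^\mu=P_\mu*r$, where $P_\mu$ is the Poisson kernel. The function $(r+i\mathcal Hr)^2$ belongs to the Hardy space of the upper half-plane. Taking imaginary parts of its Poisson extension gives $P_\mu*(r\mathcal Hr)=r^\mu\mathcal Hr^\mu$. Therefore
$$\partial_tr^\mu+c_0\,\partial_x\big(r^\mu(\mathcal Hr^\mu+v)+R_\mu\big)=0,\qquad R_\mu=P_\mu*(rv)-v\,r^\mu .$$
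Since $|e^{-\mu|\xi|}-e^{-\mu|\xi'|}|\le\mu|\xi-\xi'|$, we have
$$\|R_\mu\|_2\le\mu\,\|\widehat{\partial_xv}\|_1\|r\|_2 ,$$
and $\|\widehat{\partial_xv}\|_1$ is bounded by (7.2). Also $\mu\|\partial_xr^\mu\|_2$ is bounded and tends to $0$ as $\mu\to0$.

For $\theta>0$, put
$$B_\theta(r)=(r+\theta)\log(r+\theta)-\theta\log\theta,\qquad Q_\theta(r)=\int_0^r\frac{s\,ds}{s+\theta}.$$
Then
$$\frac d{dt}\int B_\theta(r^\mu)+c_0\int Q_\theta(r^\mu)\big(-\mathcal I_1r^\mu+\partial_xv\big)=c_0\int\frac{R_\mu\,\partial_xr^\mu}{r^\mu+\theta}.$$
Integrate in time, let $\mu\to0$, and then let $\theta\to0$. The right side vanishes in the first limit. Since $Q_\theta$ is increasing, Fatou's lemma applies to
$$-\int Q_\theta(r^\mu)\,\mathcal I_1r^\mu=\frac1{2\pi}\iint\frac{\big(Q_\theta(r^\mu(x))-Q_\theta(r^\mu(x'))\big)\big(r^\mu(x)-r^\mu(x')\big)}{(x-x')^2}\,dx\,dx' .$$
The other terms converge, because $r$ is bounded with compact support.

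Now sum over $j$ and use (7.2). We obtain
$$\sum_j\int r_j\log r_j\,\Big|_0^t+c_0\int_0^t\mathcal D\le0, \tag{7.3}$$
where
$$\mathcal D=\frac1{4\pi^2}\iint\frac{4\xi^2\eta^2}{(\xi^2+\eta^2)^2}\,\big|\hat\rho_N^+-\hat\rho_N^-\big|^2\,d\xi\,d\eta\ \ge\ \frac14\|\nabla S_N\|_{L^2(\mathbb R^2)}^2 .$$

By (7.2), the map $y\mapsto S_N(\cdot,y)$ is continuous into $L^2(\mathbb R)$. So for almost every $t$, the function $S_N(\cdot,y_j)$ is the Sobolev trace of $S_N$.

### Step 3: bounds uniform in $N$

Let $\mathfrak m=\frac1N\sum_jdx\otimes\boldsymbol\delta_{y_j}$. Write $\rho_N=f\,\mathfrak m$, so that $f=Nr_j$ on the $j$-th line. Then $f(0)$ is bounded uniformly in $N$. By conservation of mass, (7.3) holds with the entropy $\int f\log f\,d\mathfrak m$.

With $\langle x\rangle=(1+x^2)^{1/2}$, put
$$E=\int f\log_+f\,d\mathfrak m,\qquad\mathsf M=\int\langle x\rangle\,d\rho_N .$$
The inequality $-f\log f\le\langle x\rangle f+e^{-\langle x\rangle}$ gives
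$$E+\mathsf M\le\int f\log f\,d\mathfrak m+2\mathsf M+C. \tag{7.4}$$

Let $X=(x,y)$ and $X'=(x',y')$. Apply Young's inequality $fs\le f\log_+f+e^s$ with $s=\frac12\log(1/|x-x'|)$. For $0<\ell\le1$, it gives
$$\int_{B_\ell(X)}\log\frac1{|X-X'|}\,d\rho_N(X')\le2\int_{B_\ell(X)}f\log_+f\,d\mathfrak m+C\sqrt\ell. \tag{7.5}$$
The kernel $G$ of $(1-\Delta)^{-1}$ on $\mathbb R^2$ satisfies $0\le G\le C(1+\log_+(1/|X|))$. Hence $\|\rho_N^\pm\|_{H^{-1}}^2\le C(1+E)$.

Let $\chi$ be a fixed mollifier. Since $\mathsf s*\chi$ is bounded, $|S_N*\chi|\le C$. Also $\|S_N-S_N*\chi\|_{H^1}\le C\|\nabla S_N\|_2$. Using (7.1), we get
$$\frac{d\mathsf M}{dt}\le c_0\int|S_N|\,d\rho_N\le C+C(1+E)^{1/2}\|\nabla S_N\|_2. \tag{7.6}$$
Now (7.3), (7.4), (7.6) and Gronwall's lemma give
$$\sup_{t\le T}(E+\mathsf M)+\int_0^T\|\nabla S_N\|_2^2\,dt\le C_T, \tag{7.7}$$
with $C_T$ independent of $N$.

### Step 4: compactness

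By (7.1), (7.6) and (7.7), the curves $t\mapsto\rho_N^\pm(t)$ are tight and uniformly $\frac12$-Hölder continuous in the 1-Wasserstein distance. Along a subsequence, $\rho_N^\pm(t)\to\rho^\pm(t)$ narrowly for every $t$, and $\rho^\pm(0)=\rho_0^\pm$.

Spread the mass of each line evenly over its strip of width $1/N$. This does not change the limit. Lower semicontinuity of the entropy then gives the $L\log L$ bound for $\rho^\pm$.

We next upgrade to strong convergence in $H^{-1}$. Taking radius $1$ in (7.5) shows that $\rho_N(B_\ell(X))\le C_T/|\log\ell|$ for all $X$ and all $\ell<1$. Integrate (7.5) against $d\rho_N(X)$ and use Fubini's theorem:
$$\iint_{|X-X'|<\ell}\log\frac1{|X-X'|}\,d\rho_N\,d\rho_N\le\frac{C_T}{|\log\ell|}+C\sqrt\ell .$$
So $G(X-X')$ is uniformly integrable with respect to $\rho_N^\pm\otimes\rho_N^\pm$. It follows that $\|\rho_N^\pm(t)\|_{H^{-1}}\to\|\rho^\pm(t)\|_{H^{-1}}$. Hence $\rho_N^\pm(t)\to\rho^\pm(t)$ strongly in $H^{-1}$ for each $t$. By dominated convergence, the convergence also holds in $L^2(0,T;H^{-1})$.

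By Step 3, $S_N$ converges weakly in $L^2(0,T;H^1_{\rm loc})$ to $S=\mathsf s*(\rho^+-\rho^-)$. Therefore $\rho_N^\pm S_N\to\rho^\pm S$ in distributions. The limit product is locally integrable, because $\rho^\pm(t)$ are nonnegative functions in $H^{-1}$.

Passing to the limit in (7.1) gives (1.4). ∎
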